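\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\res}{\mathsf{res}}
\DeclareMathOperator{\ev}{\mathsf{ev}}
\DeclareMathOperator{\can}{\mathsf{can}}
\DeclareMathOperator{\Sol}{\mathsf{Sol}}
\DeclareMathOperator{\End}{\mathsf{End}}
\DeclareMathOperator{\GL}{\mathsf{GL}}
\DeclareMathOperator{\Mat}{\mathsf{Mat}}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title[Matrix theta functions and AYBE]{Theta functions of a matrix argument and the associative Yang--Baxter equation}
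\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Burban and Henrich attached a unitary solution of the associative Yang--Baxter equation (AYBE) to an elliptic curve and an invertible complex matrix $B$. We give a short elementary proof of their theorem. It rests on a closed formula: the solution is the Kronecker function of the matrix $\exp(2\pi i v)\,B\otimes B^{-1}$, multiplied by the permutation tensor. The formula also yields the explicit solutions for diagonal matrices and Jordan blocks.
\end{abstract}

\maketitle

\section{Introduction}

\noindent
Fix a point $\tau$ of the upper half-plane $\HH$ and write $q=\exp(\pi i\tau)$, $\Lambda=\ZZ+\tau\ZZ$ and $\ee(z)=\exp(2\pi i z)$. Jacobi's odd theta function and the Kronecker function are
$$
\theta(z)=-i\sum_{m\in\ZZ}(-1)^m q^{(m+\frac12)^2}\,\ee\bigl((m+\tfrac12)z\bigr),
\qquad
\sigma(u,x)=\frac{\theta'(0)\,\theta(u+x)}{\theta(u)\,\theta(x)}.
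$$
Put $M=\Mat_{n\times n}(\CC)$. Fay's identity for $\sigma$ is the case $n=1$ of Polishchuk's \emph{associative Yang--Baxter equation} \cite{P1} for a meromorphic function $r$ with values in $M\otimes M$:
\begin{multline}\label{E:AYBE}
r^{12}(u,x)\,r^{23}(u+v,y)\\
=r^{13}(u+v,x+y)\,r^{12}(-v,x)+r^{23}(v,y)\,r^{13}(u,x+y).
\end{multline}
Here $r^{ij}$ stands for $r$ placed in the factors $i$ and $j$ of $M^{\otimes3}$. We shall use the flip $\rho(a\otimes b)=b\otimes a$, the permutation tensor $P=\sum_{k,l}e_{l,k}\otimes e_{k,l}$ and the linear isomorphism
$$
\can:M\otimes M\longrightarrow\End(M),\qquad \can(a\otimes b)(Z)=\Tr(aZ)\,b .
$$
A solution is \emph{unitary} if $r(-v,-y)=-\rho\bigl(r(v,y)\bigr)$, and \emph{non-degenerate} if $\can\bigl(r(v,y)\bigr)$ is invertible for generic $(v,y)$.

Building on \cite{P1} and on work of Burban and Kreu\ss{}ler \cite{BK}, Burban and Henrich \cite{BH} constructed a function $r_B(v,y)$ for each $B\in\GL_n(\CC)$ and proved the following.
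\begin{enumerate}
\item It is a non-degenerate unitary solution of (\ref{E:AYBE}).
\item It is meromorphic on $\CC^2$, holomorphic outside an explicit divisor, and holomorphic in the parameter $B$.
\item Conjugate matrices give gauge equivalent solutions.
\item For diagonal $B$, its coefficients are translates of $\sigma$.
\item For a Jordan block, they are obtained from $\sigma$ by certain differential operators $\nabla_{k,l}$.
\end{enumerate}
Their proof realizes $r_B$ as a triple Massey product of semi-stable vector bundles and skyscraper sheaves on $\CC/\Lambda$. The equation and unitarity come from a cyclic $A_\infty$-structure on the derived category. Analyticity comes from Grauert's theorem and base change, and (5) from a summation over lattice paths.

The shortest earlier approach that we know is Polishchuk's \cite[Theorems 1.1 and 3.1]{P2}, where identities between such Massey products are deduced from the residue theorem; see also \cite{Per} for their relation to Szeg\H{o} kernels. This removes the $A_\infty$-structure. To apply it to $r_B$, one still has to translate the construction into vector bundles, prove a cohomology vanishing, compare trivializations and control the dependence on $v$ and $B$.

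In this paper we replace these steps by a recursion for Fourier coefficients. It gives
\begin{equation}\label{E:closed}
r_B(v,y)=F\bigl(\ee(v)\,B\otimes B^{-1},\,y\bigr)\,P,
\end{equation}
where $F$ is, up to a constant, the Kronecker function with its first argument written multiplicatively. All five statements are read off from (\ref{E:closed}). In particular, (\ref{E:AYBE}) becomes Fay's identity for two \emph{commuting} matrices, which we prove in a few lines. We also find the exact locus where $r_B$ degenerates and the expression $\nabla_{k,l}=\binom{\nabla}{k}\binom{-\nabla}{l}$, where $\nabla=-\frac1{2\pi i}\frac{\partial}{\partial v}$. Besides linear algebra and basic function theory, we assume only the classical fact that \emph{the zeros of $\theta$ are simple and are exactly the points of $\Lambda$}, see \cite[Chapter I]{Mum}.

The ingredients have a history. Lemma \ref{L:Fourier} is a multiplicative form of a result of Polishchuk and Zaslow \cite[Proposition 2]{PZ}, which is used in \cite{BH} for the Jordan block. The cancellation of poles in Lemma \ref{L:Fay} is the classical proof of Fay's identity, and is the same principle as in \cite{P2}. Sechin and Zotov \cite{SZ} point out the closeness of the diagonal solution to that identity. Theta quotients with an operator argument occur in work of Felder and Wieczerkowski \cite{FW}, Feh\'er and Pusztai \cite{FP}, and Calaque, Enriquez and Etingof \cite{CEE}. The last paper also substitutes operators into a scalar theta identity to prove an equation of Yang--Baxter type. What we add is the formula (\ref{E:closed}) for arbitrary $B$, which we have not seen elsewhere, and the proof based on it.

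\section{The construction of Burban and Henrich}\label{S:construction}

We recall the definition of $r_B$ from \cite[Section 2]{BH} and state the results to be proved. For $B\in\GL_n(\CC)$ let
$$
\Sigma=\bigl\{\lambda-\lambda'\ \big|\ \ee(\lambda)\text{ and }\ee(\lambda')\text{ are eigenvalues of }B\bigr\}+\Lambda .
$$
This is a finite union of cosets of $\Lambda$, and $\Sigma=-\Sigma$.
\begin{itemize}
\item For $v\in\CC$, let $\Sol=\Sol_{B,v,\tau}$ be the space of holomorphic $\Phi:\CC\to M$ such that
$$
\Phi(z+1)=\Phi(z),\qquad \Phi(z+\tau)\,B=-\ee(-z-v-\tau)\,B\,\Phi(z).
$$
\item Let $\bar\theta(z)=\sum_{m\in\ZZ}q^{m^2}\ee(mz)$. For $y\notin\Lambda$, define $\res_0,\ev_y:\Sol\to M$ by
$$
\res_0(\Phi)=\Phi(0),\qquad \ev_y(\Phi)=\frac{\Phi(y)}{\bar\theta\bigl(y+\frac{\tau+1}2\bigr)}.
$$
\end{itemize}

\begin{proposition}\label{P:Sol}
We have $\dim\Sol=n^2$ for every $v$. The map $\res_0$ is bijective if and only if $v\notin\Sigma$.
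\end{proposition}

\noindent
Granting this, one sets
$$
r_B(v,y)=\can^{-1}\bigl(\ev_y\circ\res_0^{-1}\bigr)\qquad (v\notin\Sigma,\ y\notin\Lambda).
$$
The next statement contains the main theorem \cite[Theorem 2.2]{BH}.

\begin{theorem}\label{T:main}
Let $B\in\GL_n(\CC)$ and $\tau\in\HH$.
\begin{enumerate}
\item The function $r_B$ is a non-degenerate unitary solution of \textup{(\ref{E:AYBE})}. More precisely, for $v\notin\Sigma$ and $y\notin\Lambda$, the map $\can\bigl(r_B(v,y)\bigr)$ is invertible if and only if $v+y\notin\Sigma$.
\item It is meromorphic on $\CC\times\CC$. It is jointly holomorphic in $(v,y,B,\tau)$ on the open set where $v\notin\Sigma$ and $y\notin\Lambda$.
\item Every $S\in\GL_n(\CC)$ gives a gauge equivalence
$$
r_{S^{-1}BS}(v,y)=(S^{-1}\otimes S^{-1})\,r_B(v,y)\,(S\otimes S).
$$
\end{enumerate}
\end{theorem}

\section{Proof of the theorem}

\subsection{Theta and Kronecker functions of an invertible operator}
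Let $H$ be a finite-dimensional complex vector space. For $W\in\GL(H)$ put
$$
\Theta(W)=\sum_{m\in\ZZ}(-1)^m q^{m(m+1)}\,W^m .
$$
Since $\|W^m\|\le\max(\|W\|,\|W^{-1}\|)^{|m|}$, the series converges locally uniformly and is holomorphic in $(W,\tau)$. In the scalar case, a termwise comparison gives
\begin{equation}\label{E:scalar}
\vartheta(z):=\Theta\bigl(\ee(z)\bigr)=\bar\theta\bigl(z+\tfrac{\tau+1}2\bigr)
=i\exp\bigl(-\pi i(z+\tfrac\tau4)\bigr)\,\theta(z).
\end{equation}
Thus $\vartheta$ has simple zeros on $\Lambda$ and no others. We put $c=1/\vartheta'(0)$.

In a basis where $W$ is triangular, $\Theta(W)$ is triangular with diagonal entries $\Theta(w)$, where $w$ runs through the eigenvalues of $W$. Hence $\Theta(W)$ is invertible if and only if $W$ has no eigenvalue in $\ee(\Lambda)=q^{2\ZZ}$.

\begin{definition}
We call $W\in\GL(H)$ \emph{admissible} if it has no eigenvalue in $q^{2\ZZ}$. In this case we set
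$$
F(W,y)=\frac1{\vartheta(y)}\,\Theta\bigl(\ee(y)W\bigr)\,\Theta(W)^{-1}\qquad(y\notin\Lambda).
$$
\end{definition}

The algebra $\CC[W]$ is finite-dimensional, so it is closed in $\End(H)$ and contains the inverse of each invertible operator lying in it. Therefore it contains $\Theta(W)$ and $F(W,y)$. A homomorphism of unital algebras $\varphi:\CC[W]\to\End(H')$ is continuous and can be applied to the series term by term. So if $W$ is admissible, then so is $\varphi(W)$, and
\begin{equation}\label{E:natural}
\varphi\bigl(F(W,y)\bigr)=F\bigl(\varphi(W),y\bigr).
\end{equation}

\begin{lemma}\label{L:Fourier}
Let $W\in\GL(H)$. The map $X\mapsto\Theta\bigl(\ee(z)W\bigr)X$ is an isomorphism from $H$ onto the space of holomorphic $\Phi:\CC\to H$ satisfying
\begin{equation}\label{E:period}
\Phi(z+1)=\Phi(z),\qquad\Phi(z+\tau)=-\ee(-z-\tau)\,W^{-1}\Phi(z).
\end{equation}
\end{lemma}

\begin{proof}
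An entire function of period $1$ has a unique Fourier expansion $\Phi(z)=\sum_m\ee(mz)X_m$. The second condition says that $X_{m+1}=-q^{2m+2}\,WX_m$ for all $m\in\ZZ$. This is equivalent to $X_m=(-1)^mq^{m(m+1)}W^mX_0$.
\end{proof}

\begin{lemma}\label{L:Fay}
If $W$ is admissible, then so is $W^{-1}$, and
\begin{equation}\label{E:odd}
F(W^{-1},-y)=-F(W,y).
\end{equation}
If $U,V\in\GL(H)$ commute and $U,V,UV$ are admissible, then for $x,y,x+y\notin\Lambda$
\begin{equation}\label{E:Fay}
F(U,x)F(UV,y)=F(UV,x+y)F(V^{-1},x)+F(V,y)F(U,x+y).
\end{equation}
\end{lemma}

\begin{proof}
The substitution $m\mapsto-m-1$ shows that $\Theta(W^{-1})=-W\Theta(W)$. Applying this to each of the three factors of $F$ gives (\ref{E:odd}).

By Lemma \ref{L:Fourier}, applied to $W$ and to the scalar $1$, we have
$$
F(W,x+1)=F(W,x),\qquad F(W,x+\tau)=W^{-1}F(W,x).
$$
By definition, the poles of $F(W,x)$ are simple and lie in $\Lambda$, and the residue at $0$ is $c\one$.

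Fix $y\notin\Lambda$ and let $D(x)$ be the left side of (\ref{E:Fay}) minus the right side. All operators involved commute, so $D(x+1)=D(x)$ and $D(x+\tau)=U^{-1}D(x)$. Modulo $\Lambda$, the only possible poles of $D$ are simple ones at $0$ and $-y$. The residues there are
$$
cF(UV,y)-cF(UV,y)=0\qquad\text{and}\qquad-cF(V^{-1},-y)-cF(V,y)=0 .
$$
Thus $D$ is entire. Its Fourier coefficients satisfy $q^{2m}D_m=U^{-1}D_m$, so they vanish because $U$ is admissible.
\end{proof}

\subsection{A closed formula for the solution}

\begin{proof}[Proof of Proposition \ref{P:Sol} and of formula \textup{(\ref{E:closed})}]
Define $C_v\in M\otimes M$ and $T_v\in\End(M)$ by
$$
C_v=\ee(v)\,B\otimes B^{-1},\qquad T_v(Z)=\ee(v)\,B^{-1}ZB .
$$
The linear bijection $\mu:M\otimes M\to\End(M)$, $\mu(t)=\can(tP)$, satisfies
$$
\mu(a\otimes b)(Z)=\sum_{k,l}\Tr(a\,e_{l,k}Z)\,b\,e_{k,l}=bZa .
$$
Hence $\mu(C_v^m)=T_v^m$ for all $m$, and $\mu$ restricts to an isomorphism of algebras $\CC[C_v]\to\CC[T_v]$. In particular, $T_v$ has the same eigenvalues as $C_v$. These are the numbers $\ee(v+\lambda-\lambda')$, where $\ee(\lambda)$ and $\ee(\lambda')$ are eigenvalues of $B$. So $C_v$ and $T_v$ are admissible exactly when $v\notin\Sigma$.

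The equations defining $\Sol$ are (\ref{E:period}) with $H=M$ and $W=T_v$. Lemma \ref{L:Fourier} therefore identifies $\Sol$ with $M$, and under this identification
\begin{equation}\label{E:resev}
\res_0=\Theta(T_v),\qquad\ev_y=\frac1{\vartheta(y)}\,\Theta(T_{v+y}).
\end{equation}
This proves Proposition \ref{P:Sol}. For $v\notin\Sigma$ and $y\notin\Lambda$, we get from (\ref{E:resev}) and (\ref{E:natural}) that
$$
\ev_y\circ\res_0^{-1}=F(T_v,y)=\mu\bigl(F(C_v,y)\bigr)=\can\bigl(F(C_v,y)P\bigr).
$$
Thus $r_B(v,y)=F(C_v,y)P$, which is (\ref{E:closed}).
\end{proof}

\subsection{Fay's identity and the associative Yang--Baxter equation}

\begin{proof}[Proof of Theorem \ref{T:main}]
We check the assertions one at a time.

\medskip\noindent
$\bullet$ \emph{The equation.} Let $u,v,u+v\notin\Sigma$ and $x,y,x+y\notin\Lambda$. Write $B_k\in M^{\otimes3}$ for $B$ placed in the $k$-th factor. By (\ref{E:closed}) and (\ref{E:natural}),
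$$
r_B^{ij}(v,y)=F\bigl(\ee(v)B_iB_j^{-1},y\bigr)P^{ij}.
$$
Conjugation by $P^{ij}$ interchanges the factors $i$ and $j$. So, again by (\ref{E:natural}), moving $P^{ij}$ past $F$ interchanges $B_i$ and $B_j$ in its argument. Put
$$
U=\ee(u)B_1B_2^{-1},\qquad V=\ee(v)B_2B_3^{-1},
$$
and let $Q$ be the $3$-cycle $P^{12}P^{23}=P^{13}P^{12}=P^{23}P^{13}$. Then
\begin{align*}
r_B^{12}(u,x)\,r_B^{23}(u+v,y)&=F(U,x)\,F(UV,y)\,Q,\\
r_B^{13}(u+v,x+y)\,r_B^{12}(-v,x)&=F(UV,x+y)\,F(V^{-1},x)\,Q,\\
r_B^{23}(v,y)\,r_B^{13}(u,x+y)&=F(V,y)\,F(U,x+y)\,Q.
\end{align*}
The operators $U=C_u^{12}$, $V=C_v^{23}$ and $UV=C_{u+v}^{13}$ commute and are admissible. Hence (\ref{E:AYBE}) follows from (\ref{E:Fay}).

\medskip\noindent
$\bullet$ \emph{Unitarity.} We have $\rho(P)=P$ and $\rho(C_v)=C_{-v}^{-1}$. By (\ref{E:natural}) and (\ref{E:odd}),
$$
\rho\bigl(r_B(v,y)\bigr)=F(C_{-v}^{-1},y)P=-F(C_{-v},-y)P=-r_B(-v,-y).
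$$

\medskip\noindent
$\bullet$ \emph{Non-degeneracy.} By (\ref{E:resev}), the map $\ev_y\circ\res_0^{-1}$ is invertible exactly when $T_{v+y}$ is admissible, that is, when $v+y\notin\Sigma$.

\medskip\noindent
$\bullet$ \emph{Analyticity.} The function $d=\vartheta(y)\det\Theta(C_v)$ is holomorphic on $\CC^2\times\GL_n(\CC)\times\HH$. By (\ref{E:closed}) and Cramer's rule, $d\cdot r_B(v,y)$ extends holomorphically to the same space. It remains to note that $d\ne0$ exactly when $v\notin\Sigma$ and $y\notin\Lambda$.

\medskip\noindent
$\bullet$ \emph{Gauge equivalence.} The automorphism $t\mapsto(S^{-1}\otimes S^{-1})\,t\,(S\otimes S)$ fixes $P$ and replaces $B$ by $S^{-1}BS$ in $C_v$. Now apply (\ref{E:natural}).
\end{proof}

\section{Explicit solutions of AYBE}

We now specialize (\ref{E:closed}) to obtain the two formulae of \cite[Section 4]{BH}. By (\ref{E:scalar}),
\begin{equation}\label{E:Kronecker}
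F\bigl(\ee(v),y\bigr)=\frac{\vartheta(v+y)}{\vartheta(v)\vartheta(y)}=c\,\sigma(v,y),
\qquad c=\frac{\exp(\pi i\tau/4)}{i\,\theta'(0)}.
\end{equation}
The factor $c$ does not affect (\ref{E:AYBE}) and is dropped in \cite{BH}. We keep it.

\subsection{The case of a diagonal matrix}

\begin{theorem}
If $B=\mathsf{diag}\bigl(\ee(\lambda_1),\dots,\ee(\lambda_n)\bigr)$, then
$$
r_B(v,y)=c\sum_{k,l=1}^n\sigma(v-\lambda_k+\lambda_l,\,y)\;e_{l,k}\otimes e_{k,l}.
$$
\end{theorem}

\begin{proof}
We have $C_v\cdot(e_{l,k}\otimes e_{k,l})=\ee(v-\lambda_k+\lambda_l)\,e_{l,k}\otimes e_{k,l}$. The claim follows from (\ref{E:closed}) and (\ref{E:Kronecker}).
\end{proof}

\subsection{The case of a Jordan block}
Let $K=\sum_{j=1}^{n-1}e_{j,j+1}$ and $J=\one+K$, so that $\Sigma=\Lambda$. Put $a_k=(-1)^k/k$ and $L=\log J=-\sum_{k=1}^{n-1}a_kK^k$. The matrix
$$
J^s:=\exp(sL)=\sum_{k=0}^{n-1}\binom sk K^k
$$
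is polynomial in $s$. We may therefore substitute for $s$ the operators $\pm\nabla$, where $\nabla=-\frac1{2\pi i}\frac\partial{\partial v}$.

\begin{theorem}\label{T:Jordan}
The solution attached to $J$ is
$$
r_J(v,y)=c\sum_{k,l=0}^{n-1}\binom{\nabla}{k}\binom{-\nabla}{l}\sigma(v,y)
\sum_{\substack{1\le i\le n-l\\1\le j\le n-k}}e_{i,j+k}\otimes e_{j,i+l}.
$$
\end{theorem}

\begin{proof}
We have $C_v=\ee(v)\exp(2\pi iY)$, where $Y=\frac1{2\pi i}(L\otimes\one-\one\otimes L)$ is nilpotent. For a function $f$ holomorphic near $z$, let $f(z+Y)$ denote the finite Taylor sum $\sum_pf^{(p)}(z)Y^p/p!$. The map $f\mapsto f(z+Y)$ is a ring homomorphism. Termwise differentiation of the series for $\vartheta$ gives $\vartheta(z+Y)=\Theta(C_z)$. Hence (\ref{E:Kronecker}) yields
$$
F(C_v,y)=c\,\sigma(v+Y,y)=c\exp\Bigl(Y\frac\partial{\partial v}\Bigr)\sigma(v,y)
=c\,\bigl(J^{-\nabla}\otimes J^{\nabla}\bigr)\sigma(v,y).
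$$
Expand $J^{\pm\nabla}$ in powers of $K$ and multiply by $P$. The result follows, because $(K^l\otimes K^k)P$ is the inner sum in the statement.
\end{proof}

\begin{remark}
In \cite{BH} the coefficients appear as $\nabla_{k,l}\,\sigma$, where
$$
\nabla_{k,l}=e^t_{n(n-k-1)+l+1}\,\exp(\nabla N)\,e_{n(n-1)+1}.
$$
Here $N$ is the block upper triangular matrix of size $n^2$ with diagonal blocks $\sum_ka_k(K^t)^k$ and blocks $-a_k\one$ on the $k$-th superdiagonal. In terms of Kronecker products, $N=L\otimes\one-\one\otimes L^t$ and $e_{n(a-1)+b}=e_a\otimes e_b$. Thus $\exp(\nabla N)=J^{\nabla}\otimes(J^{-\nabla})^t$, and
$$
\nabla_{k,l}=\bigl(J^{\nabla}\bigr)_{n-k,\,n}\,\bigl(J^{-\nabla}\bigr)_{1,\,l+1}=\binom{\nabla}{k}\binom{-\nabla}{l}.
$$
So Theorem \ref{T:Jordan} is the formula of Burban and Henrich. Since $\nabla_{k,l}$ has order $k+l$, we also see that the pole of $r_J$ at $v=0$ has order exactly $2n-1$.
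\end{remark}

\begin{example}
For $n=2$ we have $\nabla_{1,0}=\nabla$, $\nabla_{0,1}=-\nabla$ and $\nabla_{1,1}=-\nabla^2$. With $h=e_{1,1}-e_{2,2}$, this gives
$$
c^{-1}r_J=\sigma\,P+\nabla\sigma\,(e_{1,2}\otimes h-h\otimes e_{1,2})-\nabla^2\sigma\;e_{1,2}\otimes e_{1,2},
$$
in agreement with the example computed in \cite{BH}.
\end{example}

\end{document}
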